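\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tG}{\widetilde{\Gamma}_g}

\begin{document}

\title{The geography of Lefschetz fibrations of fixed genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $g\geq 3$, simply connected genus-$g$ Lefschetz fibrations over $S^2$ realize all lattice points $(\chi_f,K_f^2)$ between the lines of slope $2$ and $8$, except possibly those within a bounded distance of these lines. For $g\geq 4$ the upper slope can be raised to at least $35/4$, and it tends to $9$ as $g$ grows. We also prescribe the reducible fibers, which identifies the strongest inequality of Moriwaki type that Lefschetz fibrations could satisfy.
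\end{abstract}

\maketitle

\section{Introduction}

A closed symplectic $4$-manifold admits a Lefschetz fibration over $S^2$ after blowing up \cite{Do}, and the total space of a Lefschetz fibration of genus $g\geq 2$ is symplectic \cite{GS}. The geography problem for Lefschetz fibrations asks which characteristic numbers occur for a given $g$. This paper treats the existence side of that problem for every $g\geq 3$.

We first recall the holomorphic picture. For a closed almost complex $4$-manifold $X$ with signature $\sigma$ and Euler characteristic $e$, put $K^2=3\sigma+2e$ and $\chi_h=(\sigma+e)/4$. Minimal surfaces of general type satisfy the Noether and Bogomolov--Miyaoka--Yau (BMY) inequalities $2\chi_h-6\leq K^2\leq 9\chi_h$ (see \cite{BPV}). For a relatively minimal genus-$g$ fibration $f$ of $X$ over a surface of genus $k$, put
\[
\chi_f=\chi_h-(g-1)(k-1),\qquad K_f^2=K^2-8(g-1)(k-1).
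\]
When $\chi_f\neq 0$, the \textit{slope} is $\lambda_f=K_f^2/\chi_f$. For fixed $g$ and $k$, the lines of slope $2$, $8$ and $9$ in the $(\chi_f,K_f^2)$-plane are thus, up to translation, the Noether line, the line $\sigma=0$ and the BMY line.

Xiao \cite{Xi} proved that holomorphic fibrations have $\lambda_f\geq 4-4/g$. Let $n_0$ be the number of nonseparating vanishing cycles of a Lefschetz fibration, and let $n_i$ $(1\leq i\leq g/2)$ be the number of those that bound a subsurface of genus $i$. In the holomorphic case, Moriwaki \cite{Mw} refined Xiao's inequality to
\begin{equation}\label{moriwaki}
(8g+4)\chi_f\ \geq\ g\,n_0+\sum_{i\geq 1}4i(g-i)\,n_i .
\end{equation}

A nontrivial smooth Lefschetz fibration over $S^2$ has $0<\lambda_f\leq 10$ (see \cite{St,Oz,CK}). Hain conjectured that it also satisfies Xiao's inequality (see \cite{ABKP,EN}), and Monden \cite{Mo} disproved this for all $g\geq 3$. Let $m_g$ and $M_g$ be the infimum and the supremum of the slopes of genus-$g$ Lefschetz fibrations over $S^2$. \c{C}engel and Korkmaz \cite{CK} showed that $m_g\leq 2$ and that neither $m_g$ nor $M_g$ is attained for $g\geq3$. They asked for the values of these numbers and proposed the following.

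\begin{conj}[\cite{CK}]\label{conj}
$m_g=2$ for all $g\geq 2$.
\end{conj}

Altun\"oz and \c{C}engel \cite{AC} realized each rational number in $(2,8)$ as a slope, in a genus that depends on the number. They left open the case of arbitrary genus and that of slopes at least $8$. Baykur and Hamada constructed fibrations of positive signature in certain genera \cite{BH}, and of signature zero in every odd genus $g\geq 7$ \cite{BH2}. Baykur, Korkmaz and Simone \cite{BKS} realized the lattice points $(\chi_h,K^2)$ below the Noether line by letting the genus vary.

We fix the genus and realize lattice points. Call a pair of integers $(x,y)$ \textit{realizable in genus $g$} if $(x,y)=(\chi_f,K_f^2)$ for a genus-$g$ Lefschetz fibration $f:X\to S^2$ with $X$ simply connected and minimal. Set $\beta_3=8$, and for $g\geq 4$ set
\[
\beta_g=9-\frac{3}{5d^2+7},\qquad\text{where $d$ is the largest integer with $3d^5<g$.}
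\]
Thus $\beta_g\geq 35/4$ for $g\geq 4$, and $\beta_g\to 9$.

\begin{thm}\label{main}
For every $g\geq 3$ there is a constant $C_g$ such that every pair of integers $(x,y)$ with
\[
2x+C_g\ \leq\ y\ \leq\ \beta_g\,x-C_g
\]
is realizable in genus $g$.
\end{thm}

\begin{cor}\label{slopes}
Every rational number in $(2,8)$ is a slope in every genus $g\geq 3$. Every rational number in $(2,35/4)$ is a slope in every genus $g\geq 4$. Every rational number in $(2,9)$ is a slope in every sufficiently large genus.
\end{cor}

Up to slope $6$ we can also prescribe the reducible fibers.

\begin{thm}\label{reducible}
For every $g\geq 3$ there is a constant $C'_g$ with the following property. Let $x,y$ and $s_1,\dots,s_{[g/2]}\geq 0$ be integers with
\[
2x+\sum_i s_i+C'_g\ \leq\ y\ \leq\ 6x-C'_g .
\]
Then $(x,y)$ is realizable in genus $g$ by a fibration with $n_i=s_i$ for all $i\geq 1$.
\end{thm}

This puts a limit on any corrected form of Hain's conjecture. Write $s=\sum_{i\geq1}n_i$. Ozbagci's inequality $\sigma\leq n_0-s$ \cite{Oz} says that $n_0\geq 2\chi_f$.

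\begin{cor}\label{linear}
Let $g\geq 3$ and $a,b_0,\dots,b_{[g/2]}\geq 0$. Suppose that $a\chi_f-\sum_i b_in_i$ is bounded below on genus-$g$ Lefschetz fibrations over $S^2$. Then
\[
a\geq 10\,b_0\qquad\text{and}\qquad a\geq 2b_0+4b_i\quad(i\geq 1).
\]
Hence the inequality $a\chi_f\geq\sum_i b_in_i$ is a formal consequence of $n_i\geq0$, $n_0\geq 2\chi_f$ and
\begin{equation}\label{nef}
10\chi_f\geq n_0+2s,\qquad\text{that is,}\qquad K_f^2\geq 2\chi_f+s .
\end{equation}
\end{cor}

In particular, for $g\geq3$, each single term on the right of (\ref{moriwaki}) can exceed the left side. The remaining candidate (\ref{nef}) is an equality in genus two. It corresponds to the divisor $10\lambda-\delta_0-2\sum_{i\geq1}\delta_i$ on $\overline{\mathcal M}_g$, which is nef by \cite{GKM}.

Finally, the numbers $m_g$ and $M_g$ control the whole asymptotic geography, and they also bound the slopes over the torus.

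\begin{thm}\label{structure}
Let $g\geq 3$.

{\rm (1)} For every $\varepsilon>0$, all but finitely many pairs of integers $(x,y)$ with $x>0$ and $m_g+\varepsilon\leq y/x\leq M_g-\varepsilon$ are realizable in genus $g$.

{\rm (2)} Every genus-$g$ Lefschetz fibration $f$ over $T^2$ with $\chi_f>0$ has $m_g\leq\lambda_f\leq M_g$.
\end{thm}

We do not prove Conjecture~\ref{conj}, the inequality (\ref{nef}), or the bound $M_g\leq 9$ that a symplectic BMY inequality would give. If $m_g=2$ and $M_g\leq 9$, then the lower slope in Theorem~\ref{main} is optimal in every genus and the upper slope is asymptotically optimal.

The proofs transplant holomorphic fibrations with sections into a subsurface of the fiber. This creates left handed Dehn twists, which we cancel against the twists of two large singular fibers of an elliptic surface. Arbitrarily many cancellations cost only a fixed number of fiber sums. Such cancellations originate in estimates of commutator length \cite{Ko,BKM} and in the arbitrarily long positive factorizations of \cite{BV,DKP,BMV}. The slopes near $9$ come from a variant of Hirzebruch's surfaces \cite{Hi}.

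\section{Preliminaries}

From now on $g\geq 3$. Let $\Sigma_h^k$ be a compact oriented surface of genus $h$ with $k$ boundary circles, and let $\Gamma_g$ be the mapping class group of $\Sigma_g=\Sigma_g^0$. A \textit{curve} is an isotopy class of essential simple closed curves, and $t_c$ is the right handed Dehn twist about $c$. A curve has \textit{type} $0$ if it is nonseparating, and type $i$ $(1\leq i\leq g/2)$ if it bounds a subsurface of genus $i$.

\begin{defn}
Let $B$ be $S^2$ or $T^2$, and let $X$ be a closed oriented $4$-manifold. A smooth map $f:X\to B$ with regular fiber $\Sigma_g$ is a genus-$g$ \textit{Lefschetz fibration} if it has the form $z_1^2+z_2^2$ in orientation preserving charts near each critical point, and all vanishing cycles are essential. If the charts of $X$ may also reverse orientation, $f$ is called \textit{achiral}.
\end{defn}

An achiral Lefschetz fibration over $S^2$ is determined by a word in the letters $t_c^{\pm1}$ that is trivial in $\Gamma_g$, and every such word occurs (see \cite{Kas,Ma,GS}). Lefschetz fibrations correspond to \textit{positive relators}, that is, to such words without negative letters. We allow several critical points in one fiber. Their vanishing cycles are disjoint, and a small perturbation separates the critical values. For either base, a Lefschetz fibration with $n$ critical points has
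\begin{equation}\label{inv}
\chi_f=(\sigma+n)/4,\qquad K_f^2=3\sigma+2n,\qquad n=12\chi_f-K_f^2 .
\end{equation}

Let $\tG$ be the group with one generator $t_c$ for each curve $c$, subject only to the relations $t_at_bt_a^{-1}=t_{t_a(b)}$. It acts on curves through $\Gamma_g$, and $wt_cw^{-1}=t_{w(c)}$ for all $w\in\tG$. So the kernel $Z_g$ of $\tG\to\Gamma_g$ is central. We call its elements \textit{relators}. Let $n_i:\tG\to\Z$ be the exponent sum of the letters of type $i$, and let $n=\sum_{i\geq0} n_i$.

The next proposition is a form of the signature of relators of Endo and Nagami \cite{EN}. We include the short proof.

\begin{prop}\label{sign}
There is a homomorphism $\sigma:Z_g\to\Z$ that sends a word to the signature of its achiral Lefschetz fibration over $S^2$. Moreover, let $M\to T^2$ be an achiral Lefschetz fibration with monodromy relation $V[\psi,\phi]=1$, where $V$ is the word of the critical points. Then $\sigma(M)=\sigma(V[\psi,\phi])$ for any lifts of $\psi$ and $\phi$ to $\tG$.
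\end{prop}

\begin{proof}
Words that are equal in $\tG$ are related by Hurwitz moves and by inserting or deleting pairs $t_c^{\pm1}t_c^{\mp1}$. A Hurwitz move does not change the total space. An insertion replaces $\Sigma_g\times D^2$ by a manifold with an orientation reversing diffeomorphism, which has signature zero. By Novikov additivity, $\sigma$ is well defined. It is additive because concatenation of words is fiber sum.

For the second statement, choose a word $u$ for $\phi$, and let $N\to D^2$ be the achiral fibration with word $u$. Cut $M$ along the mapping torus of $\phi$ and cap the two boundary components with $N$ and $-N$. The signature is unchanged. The result fibers over $S^2$ with word $V\,\psi(u)\,u^{-1}$, where $\psi(u)$ is obtained by applying $\psi$ to every curve in $u$. This word represents $V[\psi,\phi]$.
\end{proof}

In accordance with (\ref{inv}), we define homomorphisms on $Z_g$ by
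\[
\chi=(\sigma+n)/4,\qquad K^2=3\sigma+2n .
\]

Let $c_1,\dots,c_{2g+1}$ be the standard chain of curves on $\Sigma_g$, and let $\eta\in Z_g$ be the class of the hyperelliptic relator
\[
h_g=(t_{c_1}\cdots t_{c_{2g}}t_{c_{2g+1}}^2t_{c_{2g}}\cdots t_{c_1})^2 .
\]
It has $\chi(\eta)=g$ and $K^2(\eta)=4g-4$. A sphere with four holes in $\Sigma_g$, with boundary curves $d_1,\dots,d_4$, contains curves $x_1,x_2,x_3$ that give the \textit{lantern relator}
\begin{equation}\label{lantern}
\ell=t_{x_1}t_{x_2}t_{x_3}(t_{d_1}t_{d_2}t_{d_3}t_{d_4})^{-1}.
\end{equation}
By \cite{EN}, $\sigma(\ell)=1$. Hence $\chi(\ell)=0$ and $K^2(\ell)=1$.

Our other relators come from fibrations with sections. If $k\geq2$ and $g\geq h+\lceil k/2\rceil$, then $\Sigma_h^k$ embeds in $\Sigma_g$ so that all its boundary curves $\partial_1,\dots,\partial_k$ are nonseparating. To see this, join the boundary circles in pairs by annuli, using one pair of pants if $k$ is odd, and add handles to one of these pieces. We always use such an embedding.

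\begin{prop}\label{transplant}
Let $Y$ be a compact complex surface and $B$ a Riemann surface of genus $0$ or $1$. Let $Y\to B$ be a holomorphic map with connected fibers of genus $h$ and with $\nu$ critical points, all nondegenerate. Suppose that it has $k\geq 2$ disjoint holomorphic sections, of squares $-m_1,\dots,-m_k\leq0$, and that every $(-1)$-curve in a fiber meets one of them. Put $m=\sum m_j$.

If $g\geq h+\lceil k/2\rceil$, then there is a relator
\[
\zeta=t_{v_1}\cdots t_{v_\nu}\,[\psi,\phi]\,\Delta^{-1}\in Z_g,\qquad
\Delta=t_{\partial_1}^{m_1}\cdots t_{\partial_k}^{m_k},
\]
with
\[
\chi(\zeta)=(\sigma(Y)+\nu)/4,\qquad K^2(\zeta)=3\sigma(Y)+2\nu+m .
\]
Here $v_1,\dots,v_\nu\subset\Sigma_h^k$ are the vanishing cycles of $Y$, the elements $\psi$ and $\phi$ fix each $\partial_j$, and $\psi=\phi=1$ if $B=S^2$.
\end{prop}

\begin{proof}
Let $F$ be the closed, possibly disconnected, surface obtained from the complement of $\Sigma_h^k$ in $\Sigma_g$ by capping off its boundary with $k$ disks. The centers of the disks give $k$ constant sections of $F\times\overline B\to\overline B$, where the bar reverses orientation. Blow up $m_j$ points on the $j$th section, all over distinct regular values of $Y\to B$. Then reverse the orientations of the total space and the base.

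The result is a fibration $Y'\to B$ with $\sigma(Y')=m$ and with disjoint sections of squares $m_1,\dots,m_k$. It has $m$ critical points, all left handed, and $m_j$ of their vanishing cycles encircle the $j$th section.

Remove fiberwise tubular neighborhoods of the sections from $Y$ and $Y'$, and glue along the boundary circle bundles, which have opposite Euler numbers. We obtain a fibration $M\to B$ with fiber $\Sigma_g$, whose monodromy fixes each $\partial_j$ and has the stated form.

No $v_i$ bounds a disk in $\Sigma_h^k$. Otherwise its node would cut off a tree of rational curves that misses the sections, and such a tree contains a $(-1)$-curve. Since the $\partial_j$ are essential, the $v_i$ are essential in $\Sigma_g$.

By Novikov additivity and Proposition~\ref{sign}, $\sigma(\zeta)=\sigma(M)=\sigma(Y)+m$. Also $n(\zeta)=\nu-m$, and the formulas follow.
\end{proof}

\section{Proofs of Main results}

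For $x,y\in\tG$, write $x\succeq y$ if $xy^{-1}$ is a product of positive letters, possibly empty. Such products form a conjugation invariant submonoid. Hence $\succeq$ is transitive, and
\[
x\succeq y\ \text{ and }\ x'\succeq y'\quad\Longrightarrow\quad xx'\succeq yy' .
\]
Since $\eta\succeq t_{c_1}$ and $\eta$ is central, $\eta\succeq t_c$ for every nonseparating curve $c$.

\begin{lem}\label{basic}
{\rm (1)} If $\zeta\in Z_g$ and $\zeta\succeq xy$, then $\zeta^N\succeq x^Ny^N$ for all $N\geq0$.

{\rm (2)} For every $w\in\tG$ there is $r\geq0$ such that $\eta^r\,wxw^{-1}\succeq x$ for all $x\in\tG$.
\end{lem}

\begin{proof}
(1) We have $\zeta y^{-1}\succeq x$. As $\zeta$ is central, the $N$th power of this inequality is $\zeta^Ny^{-N}\succeq x^N$.

(2) For nonseparating $c$, both $\eta\, t_cxt_c^{-1}=t_c\,x\,(\eta t_c^{-1})$ and $\eta\, t_c^{-1}xt_c=(\eta t_c^{-1})\,x\,t_c$ are $\succeq x$. Conjugation by $w$ depends only on the image of $w$ in $\Gamma_g$. Write this image as a product of $r$ nonseparating twists and inverses of such twists, and use induction on $r$.
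\end{proof}

The point of (2) is that $r$ does not depend on $x$. This suggests the following bookkeeping.

\begin{defn}
Let $b\in\Z$. A relator $\zeta$ \textit{has surplus $b$} if there is $r\geq0$ such that
\[
\eta^r\zeta^N\succeq t_{c_1}^{\,bN}\qquad\text{for all }N\geq0 .
\]
\end{defn}

A relator with surplus $b$ also has every smaller surplus. If $\zeta$ and $\zeta'$ have surplus $b$ and $b'$, then $\zeta\zeta'$ has surplus $b+b'$. By a \textit{multitwist} we mean an element $T=\prod_j t_{a_j}^{e_j}$ of $\tG$, where $e_j\in\Z$ and the $a_j$ are pairwise disjoint nonseparating curves.

\begin{lem}\label{surplus}
Let $\zeta\in Z_g$, and let $T$ and $T'$ be multitwists.

{\rm (1)} If $\zeta\succeq TT'$, then $\zeta$ has surplus $n(T)+n(T')$.

{\rm (2)} If $\zeta\succeq[\psi,\phi]\,T$ and $\phi$ fixes each curve of $T$, then $\zeta$ has surplus $n(T)$.
\end{lem}

\begin{proof}
Choose $w_j$ with $w_j(c_1)=a_j$. Then $T^N=\prod_j w_jt_{c_1}^{\,e_jN}w_j^{-1}$. By Lemma~\ref{basic}(2), there is an $r$ independent of $N$ with
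\begin{equation}\label{collect}
\eta^rT^N\succeq t_{c_1}^{\,n(T)N}.
\end{equation}
In case (1), Lemma~\ref{basic}(1) gives $\zeta^N\succeq T^NT'^N$, and we apply (\ref{collect}) to both factors.

In case (2), $\phi$ commutes with $T$ in $\tG$. Applying Lemma~\ref{basic}(1) to $x=\psi\phi\psi^{-1}$ and $y=\phi^{-1}T$, we get
\[
\zeta^N\succeq(\psi\phi^N\psi^{-1})\,\phi^{-N}T^N .
\]
By Lemma~\ref{basic}(2), $\eta^{r'}\psi\phi^N\psi^{-1}\succeq\phi^N$ for some $r'$ independent of $N$. So $\eta^{r'}\zeta^N\succeq T^N$, and (\ref{collect}) applies again.
\end{proof}

\begin{lem}\label{realize}
Let $\zeta_1,\dots,\zeta_l$ have surplus $b_1,\dots,b_l$. There is $r\geq0$ with the following property. Whenever $N_j\geq0$ and $\sum_j N_jb_j\geq0$, the relator $\eta^r\prod_j\zeta_j^{N_j}$ is represented by the positive relator of a Lefschetz fibration over $S^2$ with simply connected and minimal total space.
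\end{lem}

\begin{proof}
Multiplying the defining inequalities gives $r_0$, independent of the $N_j$, such that
\[
\eta^{r_0}\prod_j\zeta_j^{N_j}\ \succeq\ t_{c_1}^{\,\sum_j N_jb_j}\ \succeq\ 1 .
\]
So the left side is represented by a positive relator $\varrho$. Take $r=r_0+2$ and the fibration with monodromy $\varrho h_gh_g$. Its vanishing cycles include $c_1,\dots,c_{2g}$, which normally generate $\pi_1(\Sigma_g)$, so its total space is simply connected. It is a fiber sum of two nontrivial Lefschetz fibrations, so it is minimal by Usher's theorem \cite{Us}.
\end{proof}

We now construct the relators to which Lemma~\ref{realize} will be applied.

\begin{prop}\label{table}
Let $0\leq i\leq g/2$ and $d\geq1$. There are relators with the following invariants, where $q$ is a positive integer that depends on $d$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
\text{relator}&\text{genus}&\chi&K^2&\text{surplus}\\ \hline
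\ell_i&g\geq3&0&1&-2\\
\epsilon_2&g\geq3&1&2&8\\
\epsilon_4&g\geq3&1&4&6\\
\epsilon_5&g\geq4&1&5&5\\
\tau&g\geq3&0&2&-3\\
\rho_d&g>3d^5&q(d^7-d^5)&9qd^7&-12qd^5
\end{array}
\]
Moreover, for $j\geq1$ we have $n_j(\epsilon_k)=0$, and $n_j(\ell_i)$ is $1$ if $j=i$ and $0$ otherwise.
\end{prop}

\begin{proof}
\textit{The relators $\ell_i$.} Label the lantern (\ref{lantern}) so that $x_1$ separates $d_1\cup d_2$ from $d_3\cup d_4$. For $i=0$, embed it with complement $\Sigma_{g-3}^4$. For $i\geq1$, attach $\Sigma_{i-1}^2$ to $d_1\cup d_2$ and $\Sigma_{g-i-1}^2$ to $d_3\cup d_4$. Then $x_1$ has type $i$ and the other six curves are nonseparating. The resulting relator satisfies
\[
\ell_i\ \succeq\ t_{x_2}\cdot\bigl(t_{x_3}t_{d_1}^{-1}t_{d_2}^{-1}t_{d_3}^{-1}t_{d_4}^{-1}\bigr),
\]
so it has surplus $-2$ by Lemma~\ref{surplus}(1).

\smallskip
\textit{The relators $\epsilon_k$.} Let $Y\to\mathbb{CP}^1$ be the elliptic modular surface of $\Gamma_1(5)$. It is a rational elliptic surface with singular fibers $I_1,I_1,I_5,I_5$ and a section of order $5$ \cite{Be}. Thus $\sigma(Y)=-8$ and $\nu=12$. The five torsion sections have square $-1$ and are pairwise disjoint (see \cite{Mi}).

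Apply Proposition~\ref{transplant} to $k$ of these sections, listing the two $I_5$ fibers last. We get
\[
\epsilon_k=t_{v_1}t_{v_2}\,T_1T_2\,(t_{\partial_1}\cdots t_{\partial_k})^{-1},\qquad
\chi(\epsilon_k)=1,\quad K^2(\epsilon_k)=k,
\]
where each of $T_1,T_2$ is the product of the twists about the five disjoint vanishing cycles of an $I_5$ fiber. All twelve vanishing cycles are nonseparating in the torus, hence in $\Sigma_g$, and they miss the $\partial_j$. Lemma~\ref{surplus}(1), applied to $T_1$ and $T_2(t_{\partial_1}\cdots t_{\partial_k})^{-1}$, gives the surplus $10-k$.

\smallskip
\textit{The relator $\tau$.} Let $\omega=e^{2\pi\sqrt{-1}/3}$ and $E=\mathbb C/\Z[\omega]$. Fiber $A=E\times E$ over $E$ by $(z,w)\mapsto z$. Since $1$, $\omega$ and $1+\omega$ are units, the sections $w=0$, $w=z$ and $w=-\omega z$ meet only at the origin, pairwise transversely. Blowing up the origin gives $Y\to E$ with $\sigma(Y)=-1$, $\nu=1$ and three disjoint $(-1)$-sections, which meet the exceptional curve. Proposition~\ref{transplant} gives a relator $\tau$ with $\chi=0$ and $K^2=2$. It has surplus $-3$ by Lemma~\ref{surplus}(2).

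\smallskip
\textit{The relators $\rho_d$.} We follow Hirzebruch \cite{Hi}, with an arrangement that consists of sections. Define homomorphisms $A\to E$ by
\[
p_0=(1-\omega)w,\qquad p_j=w-\omega^jz\quad(j=1,2,3).
\]
These linear forms lie in the module $\{az+bw\mid a+b\in(1-\omega)\Z[\omega]\}$, which has index $3$ in $\Z[\omega]z\oplus\Z[\omega]w$. Any two of them have determinant $1-\omega$ up to a unit, so any two form a basis of this module. Therefore any two of the four curves $\ker(dp_j)$ meet transversely in the same set $U$, and $|U|=3d^4$.

The curve $\ker(dp_0)$ consists of $3d^2$ parallel sections, and each of the other three consists of $d^2$ parallel sections. Let $Y_0$ be the blowup of $A$ at $U$, let $D_j$ be the proper transform of $\ker(dp_j)$, and put $D=D_0+\dots+D_3$. Then $D$ is a union of $6d^2$ disjoint sections, and
\[
K_{Y_0}^2=-3d^4,\qquad K_{Y_0}\cdot D=12d^4,\qquad D^2=-12d^4 .
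\]

The $d$-torsion points of $E$ sum to zero. So there is a meromorphic function $\theta$ on $E$ with divisor $\sum_{du=0}[u]-d^2[0]$. Modulo $d$, the divisor of $\theta\circ p_j$ on $Y_0$ is the sum of $D_j$ and all the exceptional curves. Hence
\[
\operatorname{div}\bigl((\theta\circ p_j)/(\theta\circ p_0)\bigr)\equiv D_j-D_0\pmod d\qquad(j=1,2,3).
\]
Adjoining $d$th roots of these three functions defines a $(\Z/d)^3$-cover $\pi:Y_1\to Y_0$. It is unramified off the smooth curve $D$ and has ramification index $d$ along $D$, so $Y_1$ is smooth.

The meridians of $D_1,D_2,D_3$ generate the covering group, so $Y_1\to E$ has connected fibers. Near $D$ the cover has the form $(z,v)\mapsto(z,v^d)$, and it creates no critical points there. The $3d^4$ critical points of $Y_0\to E$ lie off $D$. Thus $Y_1\to E$ has $3d^7$ critical points, all nondegenerate.

Let $h$ be the fiber genus and write $\pi^*D=dR$. Then
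\[
2h-2=6d^4(d-1),\qquad R^2=-12d^5,
\]
\[
K_{Y_1}^2=d^3\Bigl(K_{Y_0}+\frac{d-1}{d}D\Bigr)^2=9d^7-12d^5 .
\]
The map $R\to E$ is unramified of degree $6d^4$. Choose a connected unramified cover $E'\to E$, of degree $q$ say, over which $R$ splits into $k=6d^4$ disjoint sections. Let $Y\to E'$ be the pullback of $Y_1$. A rational curve in a fiber of $Y$ maps onto an exceptional curve of $Y_0$, so it meets these sections.

Since the base is a torus, $e(Y)=\nu$. In the notation of Proposition~\ref{transplant} we therefore have
\[
\nu=3qd^7,\qquad 3\sigma(Y)+2\nu=q(9d^7-12d^5),\qquad m=12qd^5,\qquad h+k/2=3d^5+1 .
\]
That proposition gives $\rho_d$ with the stated invariants, and Lemma~\ref{surplus}(2) gives the surplus $-m$.
\end{proof}

The next proposition passes from two slopes to all the lattice points between them.

\begin{prop}\label{fill}
Let $\zeta_-$ and $\zeta_+$ be relators with surplus $0$ and $\chi(\zeta_\pm)>0$. Suppose that $\alpha=K^2(\zeta_-)/\chi(\zeta_-)$ is smaller than $\beta=K^2(\zeta_+)/\chi(\zeta_+)$. Then there is $C$ such that every pair of integers $(x,y)$ with $\alpha x+C\leq y\leq\beta x-C$ is realizable in genus $g$.
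\end{prop}

\begin{proof}
Let $u_\pm=(\chi(\zeta_\pm),K^2(\zeta_\pm))$. These are integer vectors, because $\eta^r\zeta_\pm$ is the class of a positive relator for large $r$. They span the cone $W=\{\alpha x\leq y\leq\beta x\}$. Every lattice point of $W$ has the form $N_-u_-+N_+u_++u$, where $N_\pm\geq0$ are integers and $u$ belongs to a fixed finite subset of $\Z^2$.

Choose $u_0\in\Z^2$ so that $u_0+u$ lies in the cone $\{2x\leq y\leq3x\}$ for all these $u$. Then $u_0+u$ is a nonnegative integer combination of $(1,2)$ and $(1,3)$. These are the invariants of $\epsilon_2$ and $\epsilon_2\ell_0$, which have surplus $8$ and $6$.

Apply Lemma~\ref{realize} to $\zeta_-$, $\zeta_+$, $\epsilon_2$ and $\epsilon_2\ell_0$. It shows that every lattice point of $W+(x_1,y_1)$ is realizable, where $(x_1,y_1)=u_0+r(g,4g-4)$. Take $C=\max(y_1-\alpha x_1,\ \beta x_1-y_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
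We apply Proposition~\ref{fill} with $\zeta_-=\epsilon_2$, so that $\alpha=2$. For $g=3$, take $\zeta_+=\epsilon_4\tau^2$. It has surplus $0$, $\chi=1$ and $K^2=8$.

For $g\geq4$, let $d$ be as in the definition of $\beta_g$ and take $\zeta_+=\rho_d^{\,5}\,\epsilon_5^{\,12qd^5}$. It has surplus $0$, and
\[
\frac{K^2(\zeta_+)}{\chi(\zeta_+)}=\frac{45d^7+60d^5}{5d^7+7d^5}=9-\frac{3}{5d^2+7}=\beta_g .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{slopes}]
If $x>0$ and $2<y/x<\beta_g$, then Theorem~\ref{main} applies to $(Nx,Ny)$ for all large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reducible}]
Let $r$ be given by Lemma~\ref{realize} for $\epsilon_2,\ell_0,\dots,\ell_{[g/2]}$, and put $C'_g=r(2g+4)$. Set
\[
x'=x-rg,\qquad y'=y-r(4g-4),\qquad s_0=y'-2x'-\sum_{i\geq1}s_i .
\]
The hypothesis gives $s_0\geq0$ and $y'\leq6x'$, and hence $x'\geq0$. The relator
\[
\zeta=\eta^r\,\epsilon_2^{\,x'}\prod_{i\geq0}\ell_i^{\,s_i}
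\]
has $\chi(\zeta)=x$, $K^2(\zeta)=y$ and $n_i(\zeta)=s_i$ for $i\geq1$. The sum of the surpluses is $8x'-2(y'-2x')=2(6x'-y')\geq0$, so Lemma~\ref{realize} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{linear}]
By (\ref{inv}), $n_0=12\chi_f-K_f^2-s$. Let $C=C'_g$ and let $N$ be large. Theorem~\ref{reducible} gives a fibration with $(\chi_f,K_f^2)=(N,2N+C)$ and $s=0$. It has $n_0=10N-C$, so $a\geq10b_0$.

For each $i\geq1$, the theorem also gives a fibration with $(\chi_f,K_f^2)=(N,6N-C)$ and $s=n_i=4N-2C$. It has $n_0=2N+3C$, so $a\geq2b_0+4b_i$.

For the last assertion, let $b=\max_{i\geq1}b_i$. The inequalities $s\geq0$, $n_0\geq2\chi_f$ and (\ref{nef}) confine $(n_0,s)$ to the triangle with vertices $\chi_f(2,0)$, $\chi_f(10,0)$ and $\chi_f(2,4)$. At each vertex, $b_0n_0+bs\leq a\chi_f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
(1) The class of a positive relator has surplus $0$. We may assume $m_g+\varepsilon\leq M_g-\varepsilon$. Apply Proposition~\ref{fill} to two positive relators with slopes $\alpha<m_g+\varepsilon$ and $\beta>M_g-\varepsilon$.

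(2) The monodromy of $f$ gives a relator $\zeta=V[\psi,\phi]$ with $V$ positive. By Proposition~\ref{sign}, $\chi(\zeta)=\chi_f$ and $K^2(\zeta)=K_f^2$. By Lemma~\ref{surplus}(2) with $T=1$, the relator $\zeta$ has surplus $0$. So for some fixed $r$, the relators $\eta^r\zeta^N$ are represented by Lefschetz fibrations over $S^2$. Their slopes converge to $\lambda_f$.
\end{proof}

\begin{rem}
Baykur, Stipsicz and Szab\'o \cite{BSS} give a genus-$19$ Lefschetz fibration over $T^2$ with $(e,\sigma)=(3,1)$, modeled on the Cartwright--Steger surface. Its relator has surplus $0$ and $(\chi,K^2)=(1,9)$. By Proposition~\ref{fill}, Theorem~\ref{main} therefore holds for $g=19$ with $9$ in place of $\beta_{19}$.
\end{rem}

\begin{rem}
If Conjecture~\ref{conj} holds in genus $g\geq3$, then every nontrivial genus-$g$ Lefschetz fibration over $S^2$ has $K_f^2\geq2\chi_f+2$. The fibration given by $h_3$ attains equality.

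To see this, let $\varrho\in Z_g$ be the class of the monodromy. Some vanishing cycle is nonseparating \cite{Sm}, so $\varrho\succeq t_c$ for all nonseparating $c$. Embed a lantern $\ell$ so that $d_1$ has type $1$ and its other six curves are nonseparating. The chain relator $\epsilon_1=(t_at_b)^6t_{d_1}^{-1}$ has $\chi=K^2=1$ \cite{EN}, and $\epsilon_1\ell^{-1}\varrho\succeq t_{x_3}^{-1}t_{x_2}^{-1}$. Hence $\zeta=\epsilon_1\ell^{-1}\varrho\,\epsilon_2$ has surplus $6$, and
\[
K^2(\zeta)-2\chi(\zeta)=K_f^2-2\chi_f-2 .
\]
If this number were negative, then $\eta^r\zeta^N$ would give a Lefschetz fibration of slope less than $2$ for large $N$.
\end{rem}

\end{document}
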